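\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Cq}{\mathscr{C}_q^{+}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hf}{\tfrac12}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Derivatives of Dirichlet $L$-functions]
{Non-vanishing of derivatives of Dirichlet $L$-functions via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Milinovich showed that $L^{(k)}(\frac12,\chi)\neq0$ for a proportion at
least $1-1/(16k^2)-O(k^{-4})$ of the even, primitive characters to a large
modulus. We give a short, self-contained proof, with all of their constants.
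Both mollified moments are computed where the Dirichlet series converge
absolutely, and the maximum modulus principle carries the error terms to the
central point. No approximate functional equation, average of Gauss sums, or
zero-free region is needed.
\end{abstract}
\maketitle

\section{Introduction \& Statement of the Main Result}

No Dirichlet $L$-function is expected to vanish at $s=\hf$. Balasubramanian and
Murty \cite{BaM} confirmed this for a positive proportion of the characters to a
large prime modulus. For general moduli, Iwaniec and Sarnak \cite{IS} obtained
the proportion $1/3$, and a recent preprint of Durkan and Pearce-Crump \cite{DP}
reaches $3/8$.

More is known for derivatives. Michel and VanderKam \cite{MV} treated the $k$-th
derivative of the completed $L$-function, obtaining a proportion which tends to
$2/3$ with $k$. Conrey and Snaith \cite[\S8.1]{CS} predicted that for
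$L^{(k)}(\hf,\chi)$ the mollifier method should give a proportion tending to
$1$, and this is the theorem of Bui and Milinovich \cite[Theorem 1.1]{BM}. Our
purpose is to give a simpler proof of it.

Let $\Cq$ be the set of even, primitive characters (mod $q$). It is empty when
$q\equiv2\pmod4$, and we exclude such $q$ throughout.

\begin{theorem}\label{main}
For $k\in\mathbb N$, put $\kappa=k\sqrt{(2k+1)/(2k-1)}$ and
\[
P_k^*=\liminf_{q\to\infty}
\frac{\#\{\chi\in\Cq: L^{(k)}(\hf,\chi)\ne0\}}{|\Cq|}.
\]
Then, with an absolute constant $c>0$,
\begin{equation}\label{bound}
P_k^*\ \ge\ \bigg(\frac12+\frac{k\coth(\kappa/2)}{\sqrt{4k^2-1}}\bigg)^{-1}
\ \ge\ 1-\frac1{16k^2}-\frac c{k^4}.
\end{equation}
Moreover, $P_1^*\ge.7544$, $P_2^*\ge.9083$, $P_3^*\ge.9642$, $P_4^*\ge.9853$,
$P_5^*\ge.9935$, and $P_{25}^*\ge.9999$.
\end{theorem}

The proof in \cite{BM} derives its first moment from \cite{MV}. For the second
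moment it uses a shifted approximate functional equation, an off-diagonal
estimate from \cite{IS}, two lemmas of Conrey \cite{C} on sums involving the
M\"obius function, and an expansion of the $2k$-th derivative of the main term
in powers of logarithms. The most economical treatment of such moments that we
know is Young's \cite{Y}, for $\zeta(s)$; see Bui \cite{B} for the same
technique in the present family. It avoids the expansion, but still requires the
approximate functional equation and the classical zero-free region.

We keep the mollifier and Cauchy's inequality, but we never expand an
$L$-function inside the critical strip. The completed second moment at $\hf+s$
is an even function $\mathcal J(s)$. For $\Re s>\hf$ it is an absolutely
convergent series, visibly close to its diagonal part $\mathcal D(s)$. The
difference
\[
\mathcal J(s)-\mathcal D(s)-\mathcal D(-s)
\]
is even, and so it has no pole at $s=0$ and is small on both edges of a strip.
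It is therefore small at the center. The same principle gives the first moment
in a few lines. Finally, with a smooth mollifier, the evaluation of
$\mathcal D$ needs nothing about $\zeta(s)$ beyond its Euler product and its
pole.

Several ingredients are borrowed. Convexity has long been used to bound moments,
notably by Heath-Brown \cite{HB1,HB2}; here we apply it to the error term of an
asymptotic formula. The use of shifts and the shape of the main term are as in
\cite{BM,Y}. Lemma \ref{diag} is proved by the Fourier method for smooth sieve
weights, found in Green and Tao \cite[Appendix D]{GT} and in
\cite[Lemma 4.1]{P}. Mollifiers containing the root number appear in \cite{MV},
and the extremal function in \S6 is that of \cite{CG,MV}.

We remark that the middle expression in \eqref{bound} is exactly the constant
obtained in \cite[\S6]{BM}. For $k=25$ it equals $.9998999\ldots$, so the figure
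$.9999$ stated there has been rounded up. We recover the difference in \S6.1 by
a short supplement, on which nothing else depends.

\subsection{Notation \& Conventions}

We write $\LL=\log q$, and $\av{\,\cdot\,}$ for the average over $\chi\in\Cq$.
A star restricts a sum to integers coprime to $q$, the divisor function is
$d(n)$, and $\zeta_q(s)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$. Limits are taken as
$q\to\infty$ with $k$ fixed. We fix a sufficiently small
$\delta\in(0,\frac1{20})$ and let $\mathcal S$ be the strip
$|\Re s|\le\hf+3\delta$. The notation $U\lesssim V$ means that
$U\ll q^{C\delta}V$ for some absolute constant $C$. Implied constants may depend
on $k$, $\delta$, and the function $f$ below.

\section{The Mollified Moments of $L^{(k)}(\frac12,\chi)$}

Call a smooth, compactly supported function $f:\mathbb R\to\mathbb R$
\emph{admissible} if $f(0)=1$ and $f$ vanishes on $[\vartheta,\infty)$ for some
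$0<\vartheta<\hf$. Fix such a function, let $y=q^\vartheta$, and define
\[
M(\chi)=\sum_{n\le y}\frac{\lambda_n\chi(n)}{\sqrt n},
\qquad \lambda_n=\mu(n)f\Big(\frac{\log n}{\LL}\Big).
\]
We take $\delta$ small in terms of $\hf-\vartheta$, so that the error terms
$\lesssim y^{1/2}q^{-1/4}$ and $\lesssim yq^{-1/2}$ below tend to zero.

Let $\varepsilon_\chi$ be the root number in \eqref{fe}, and set
$F(s,\chi)=\varepsilon_\chi L(\hf-s,\overline\chi)M(\chi)$. Our mollified
derivative is
\[
Y(\chi)=\frac{d^k}{da^k}F\Big(\frac a\LL,\chi\Big)\Big|_{a=0}
=(-\LL)^{-k}\,\varepsilon_\chi\,\overline{L^{(k)}(\hf,\chi)}\,M(\chi).
\]
It vanishes whenever $L^{(k)}(\hf,\chi)$ does, so by Cauchy's inequality
\begin{equation}\label{cauchy}
P_k^*\ge\liminf_{q\to\infty}\frac{|\av{Y}|^2}{\av{|Y|^2}}.
\end{equation}
The two moments are as follows.\footnote{The root number is needed. In the arXiv
version of \cite{BM}, which is the one we cite, Proposition 2.1 asserts that
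$\langle L^{(k)}(\frac12,\chi)M(\chi)\rangle\sim(-\LL)^k$. For
$\vartheta<\frac12$ the argument of \S4 shows that this average tends to $0$;
the signs in the Leibniz expansion in \cite[\S3]{BM} should alternate. Using $Y$
repairs this without changing the second moment.}

\begin{proposition}\label{first}
For every admissible $f$ and $k\ge1$, we have $\av{Y}\to1$.
\end{proposition}

\begin{proposition}\label{second}
For every admissible $f$ and $k\ge1$, we have
\[
\av{|Y|^2}\to\mathcal C_k(f):=\frac12+\frac{A}{2k+1}+\frac{k^2B}{2k-1},
\]
where $A=\int_0^\infty f'(x)^2\,dx$ and $B=\int_0^\infty f(x)^2\,dx$.
\end{proposition}

\section{Some Preliminary Results}

We write the functional equation for $\chi\in\Cq$ (see \cite[Chapter 9]{D}) as
\begin{equation}\label{fe}
\gamma(s)L(\hf+s,\chi)=\varepsilon_\chi\gamma(-s)L(\hf-s,\overline\chi),
\end{equation}
where $|\varepsilon_\chi|=1$,
$\varepsilon_{\overline\chi}=\overline{\varepsilon_\chi}$, and
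\[
\gamma(s)=(1-4s^2)\Big(\frac q\pi\Big)^{s/2}
\frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14)}.
\]
The even factor $1-4s^2$ makes $\gamma$ holomorphic for $|\Re s|\le1$. In that
strip Stirling's formula gives $\gamma(s)\ll q^{\Re s/2}e^{-|s|/2}$, whereas
$\zeta$ and the $L$-functions grow at most polynomially in vertical strips. Also
$\gamma(a/\LL)\to e^{a/2}$ uniformly for bounded $a$. By \eqref{fe},
\begin{equation}\label{F}
F(s,\chi)=\frac{\gamma(s)}{\gamma(-s)}\,L(\hf+s,\chi)M(\chi).
\end{equation}

The next lemma contains all the averaging over characters that we need.

\begin{lemma}\label{orth}
If $|u_n|,|v_n|\le n^{-1-\delta}$ for all $n\geq1$, then
\[
\Big\langle\sum_{m}u_m\chi(m)\sum_nv_n\overline\chi(n)\Big\rangle
=\sideset{}{^\star}\sum_nu_nv_n+O(q^{-1+\delta}).
\]
\end{lemma}

\begin{proof}
Detect primitivity by M\"obius inversion and evenness by $\hf(1+\chi(-1))$. For
$(mn,q)=1$, orthogonality then gives the standard formula
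\[
\sum_{\chi\in\Cq}\chi(m)\overline\chi(n)
=\frac12\sum_\pm\sum_{r\mid(q,\,m\pm n)}\mu(q/r)\varphi(r).
\]
In particular $|\Cq|=\hf(\mu*\varphi)(q)+O(1)\gg q/d(q)^2$ for large $q$,
because $(\mu*\varphi)(p^j)\ge p^j/4$ unless $p^j=2$. The terms $m=n$ give the
main term. If $m>n$ and $m\pm n=jr$, then $j\ge1$ and $m>jr/2$. By symmetry, the
terms $m\ne n$ therefore contribute
\[
\ll\frac1{|\Cq|}\sum_{r\mid q}r\sum_{j,n\ge1}(jrn)^{-1-\delta}
\ll\frac{d(q)^3}q\ll q^{-1+\delta}.\qedhere
\]
\end{proof}

Suppose that $\Re\alpha$ and $\Re\beta$ lie in $[\hf+2\delta,\hf+4\delta]$. Then
$L(\hf+\alpha,\chi)M(\chi)=\sum_nu_n(\alpha)\chi(n)$, where
\[
u_n(\alpha)=n^{-1/2-\alpha}\sum_{m\mid n}\lambda_mm^\alpha
\lesssim y^{1/2}n^{-1-\delta}.
\]
Put $J(\alpha,\beta)=\av{L(\hf+\alpha,\chi)L(\hf+\beta,\overline\chi)|M(\chi)|^2}$,
an entire function. In the above range, Lemma \ref{orth} gives
\begin{equation}\label{edge}
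\av{L(\hf+\alpha,\chi)M(\chi)}-1\lesssim\frac{y^{1/2}}q
\quad\text{and}\quad
J(\alpha,\beta)-D(\alpha,\beta)\lesssim\frac yq,
\end{equation}
where the diagonal $\sum_n^\star u_n(\alpha)u_n(\beta)$ is
\begin{equation}\label{D}
D(\alpha,\beta)=\zeta_q(1+\alpha+\beta)\sideset{}{^\star}\sum_{m,n\le y}
\frac{\lambda_m\lambda_nm^\alpha n^\beta}{[m,n]^{1+\alpha+\beta}}.
\end{equation}
The last sum is finite, so \eqref{D} defines $D(\alpha,\beta)$ whenever
$\alpha+\beta\ne0$.

\begin{lemma}\label{diag}
Uniformly for complex $a,b$ with $|a|,|b|\le2$ and $|a+b|\ge1$,
\[
D\Big(\frac a\LL,\frac b\LL\Big)\to\frac12+\frac{A+abB}{a+b}.
\]
\end{lemma}

\begin{proof}
Let $Z(u)=\zeta_q(1+u/\LL)$. Uniformly for $0<|u|\le2\sqrt\LL$ and $\Re u\ge-4$,
\begin{equation}\label{Z}
Z(u)=\zeta\Big(1+\frac u\LL\Big)\frac{\varphi(q)}q
\prod_{p\mid q}\Big(1+O\Big(\frac{\log p}{p\sqrt\LL}\Big)\Big)
\sim\frac{\varphi(q)}q\,\frac\LL u,
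\end{equation}
since $\sum_{p\mid q}(\log p)/p\le1+\sum_{n\le\LL}(\log n)/n\ll(\log\LL)^2$.

By Fourier inversion for $e^{3x}f(x)$, we may write
$f(x)=\int_{(3)}\Phi(z)e^{-zx}\,dz$, where $\Phi$ decays faster than any power
of $|z|$ on the line $\Re z=3$. Inserting this in \eqref{D}, where the condition
$m,n\le y$ is redundant, we obtain
\[
D\Big(\frac a\LL,\frac b\LL\Big)=Z(a+b)\int_{(3)}\int_{(3)}\Phi(z)\Phi(w)
\prod_{p\nmid q}(1-x_1-x_2+x_3)\,dz\,dw,
\]
with $x_1=p^{-1-(z+b)/\LL}$, $x_2=p^{-1-(w+a)/\LL}$ and $x_3=p^{-1-(z+w)/\LL}$.
As $|x_j|\le p^{-1-1/\LL}$, everything converges absolutely and the product is
$O(\LL^3)$. We may thus restrict to $|z|,|w|\le\sqrt\LL$ with an error $o(1)$.
In this range $px_j=1+O(\LL^{-1/2}\log p)$, so
\begin{align*}
1-x_1-x_2+x_3&=\frac{(1-x_1)(1-x_2)-(x_1-x_3)(x_2-x_3)}{1-x_3}\\
&=\frac{(1-x_1)(1-x_2)}{1-x_3}\Big(1+O\Big(\frac{\log^2p}{p^2\LL}\Big)\Big).
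\end{align*}
By \eqref{Z}, we have uniformly
\[
Z(a+b)\prod_{p\nmid q}(1-x_1-x_2+x_3)\sim\frac{Z(a+b)Z(z+w)}{Z(z+b)Z(w+a)}
\sim\frac{(z+b)(w+a)}{(a+b)(z+w)}.
\]
Now restore the tails of the integrals, again with an error $o(1)$, and write
$(z+w)^{-1}=\int_0^\infty e^{-(z+w)x}\,dx$. The variables separate, and
\[
D\Big(\frac a\LL,\frac b\LL\Big)\to
\frac1{a+b}\int_0^\infty\big(bf(x)-f'(x)\big)\big(af(x)-f'(x)\big)\,dx.
\]
This is the stated limit, because $\int_0^\infty ff'=-\hf$.
\end{proof}

\section{Proof of Proposition \ref{first}}

The function
\[
E_1(s)=q^s\gamma(s)\Big(\av{L(\hf+s,\chi)M(\chi)}-1\Big)
\]
is holomorphic in $\mathcal S$ and tends to zero as $|\Im s|\to\infty$. On the
right edge of $\mathcal S$ we have $q^s\gamma(s)\lesssim q^{3/4}$, so
$E_1(s)\lesssim y^{1/2}q^{-1/4}$ by \eqref{edge}. The same bound holds trivially
on the left edge, where $|q^s|\le q^{-1/2}$, $\gamma(s)\ll1$,
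$M(\chi)\ll y^{1/2}$, and $\gamma(s)L(\hf+s,\chi)\lesssim q^{1/4}$ by
\eqref{fe}. By the maximum modulus principle it holds throughout $\mathcal S$.

Taking $s=a/\LL$ and using \eqref{F}, we find that $\av{F(a/\LL,\chi)}\to e^a$
uniformly on $|a|=1$. Cauchy's integral formula for the $k$-th derivative at
$a=0$ now gives $\av Y\to1$. \qed

\section{Proof of Proposition \ref{second}}

Let $\alpha=a/\LL$ and $\beta=b/\LL$, where $|a|=1$ and $|b|=2$. All estimates
will be uniform in $a$ and $b$. Put $\eta=(\alpha-\beta)/2$, so that
$|\eta|\le\delta$ for large $q$. Define $g(s)=\gamma(s+\eta)\gamma(s-\eta)$ and
\[
\mathcal J(s)=g(s)J(s+\eta,s-\eta),\qquad
\mathcal D(s)=g(s)D(s+\eta,s-\eta).
\]
Applying \eqref{fe} to both $L$-functions shows that $\mathcal J$ is even, since
the root numbers cancel. Hence so is
\[
E_2(s)=\mathcal J(s)-\mathcal D(s)-\mathcal D(-s).
\]
The only possible singularity of $E_2$ in $\mathcal S$ is a simple pole at
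$s=0$, which an even function cannot have. So $E_2$ is holomorphic in
$\mathcal S$, and it tends to zero as $|\Im s|\to\infty$.

Let $s$ lie on the right edge of $\mathcal S$. Then $g(s)\lesssim q^{1/2}$, so
\eqref{edge} gives $\mathcal J(s)-\mathcal D(s)\lesssim yq^{-1/2}$. Also
$g(-s)\ll q^{-1/2}e^{-|s|}$ and
$|\zeta_q(1-2s)|\le d(q)q^{6\delta}|\zeta(1-2s)|\lesssim e^{|s|}$, so a trivial
estimate in \eqref{D} gives
\[
\mathcal D(-s)\lesssim q^{-1/2}\sum_{m,n\le y}\frac{[m,n]^{6\delta}}{\sqrt{mn}}
\lesssim yq^{-1/2}.
\]
Thus $E_2(s)\lesssim yq^{-1/2}$ on the right edge. By evenness this holds on the
left edge, and by the maximum modulus principle it holds throughout
$\mathcal S$.

Now take $s=(\alpha+\beta)/2$, so that $g(\pm s)\to e^{\pm(a+b)/2}$. By
\eqref{F},
\[
\av{F(\alpha,\chi)F(\beta,\overline\chi)}=\frac{\mathcal J(s)}{g(-s)}
=\frac{g(s)}{g(-s)}D(\alpha,\beta)+D(-\beta,-\alpha)+o(1).
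\]
By Lemma \ref{diag}, this tends to
\begin{equation}\label{limit}
\frac{1+e^{a+b}}2+(A+abB)\int_0^1e^{(a+b)t}\,dt.
\end{equation}
Both the average and \eqref{limit} are entire in $a$ and $b$, so Cauchy's
integral formula on $|a|=1$, $|b|=2$ allows us to apply
$\partial_a^k\partial_b^k$ at the origin. Since
$Y(\overline\chi)=\overline{Y(\chi)}$, the result is
\[
\av{|Y|^2}\to\frac12+\int_0^1\big(At^{2k}+k^2Bt^{2k-2}\big)\,dt=\mathcal C_k(f),
\]
as required. \qed

\section{Completing the Proof of Theorem \ref{main}: Choosing the mollifier}

By \eqref{cauchy} and the two propositions, $P_k^*\ge1/\mathcal C_k(f)$ for every
admissible $f$. In terms of $\kappa$,
\[
\mathcal C_k(f)=\frac12+\frac1{2k+1}\int_0^\infty
\big(f'(x)^2+\kappa^2f(x)^2\big)\,dx.
\]
For $0<\rho\le\hf$, let $f_\rho(x)=\sinh(\kappa(\rho-x))/\sinh(\kappa\rho)$ on
$[0,\rho]$ and $f_\rho(x)=0$ for $x>\rho$. Since $f_\rho''=\kappa^2f_\rho$ on
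$(0,\rho)$, integration by parts gives
\begin{equation}\label{value}
\mathcal C_k(f_\rho)=\frac12-\frac{f_\rho'(0)}{2k+1}
=\frac12+\frac{k\coth(\kappa\rho)}{\sqrt{4k^2-1}}.
\end{equation}
To pass to admissible functions, approximate $-f_\rho'$ in $L^2$ by real
functions $h\in C_c^\infty(0,\rho)$ with $\int h=1$, and take
$f(x)=\int_x^\infty h$, cut off smoothly on the negative axis. Then $f$ is
admissible with some $\vartheta<\rho$, we have $f\to f_\rho$ uniformly on
$[0,\infty)$, and $\mathcal C_k(f)\to\mathcal C_k(f_\rho)$.

The choice $\rho=\hf$ proves the first inequality in \eqref{bound}. The second
follows from $\coth(\kappa/2)=1+O(e^{-k})$ and
$k/\sqrt{4k^2-1}=\hf+\frac1{16k^2}+O(k^{-4})$, where the implied constants are
absolute. The bounds for $k\le5$ are read from Table \ref{tab}.

\begin{table}[ht]
\caption{Values of \eqref{value} with $\rho=\frac12$.}\label{tab}
\renewcommand\arraystretch{1.2}
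\[
\begin{array}{|c|c|c|}
\hline
\ k\ &\mathcal C_k(f_{1/2})&\text{Lower bound for }P_k^*\\
\hline
1&1.32555\ldots&0.7544\ldots\\
2&1.10089\ldots&0.9083\ldots\\
3&1.03709\ldots&0.9642\ldots\\
4&1.01487\ldots&0.9853\ldots\\
5&1.00652\ldots&0.9935\ldots\\
\hline
\end{array}
\]
\end{table}

\subsection{The last digit for $k=25$}

Here \eqref{bound} falls short of $.9999$ by about $2\cdot10^{-8}$. We close the
gap by using $\Re Y$ in place of $Y$ in \eqref{cauchy}, for which we need a
lower bound on $\av{(\Im Y)^2}$.

By \eqref{value}, $\mathcal C_{25}(f_{2/5})=1.00010003\ldots$. For
$0\le x\le\frac1{50}$ we have $f_{2/5}(x)\le e^{-\kappa x}\le e^{-25.5x}$ and
$(1-x)^{25}\ge e^{-25.3x}$, whence $(1-x)^{25}-f_{2/5}(x)\ge0.12x$. We can
therefore fix an admissible $f$ with $\vartheta<\frac25$ such that
\[
\mathcal C_{25}(f)<1.0001001\quad\text{and}\quad
I:=\int_{1/100}^{1/50}\big((1-x)^{25}-f(x)\big)\frac{dx}x>10^{-3}.
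\]

Let $p=q^x$ be a prime not dividing $q$, with $\frac1{100}<x\le\frac1{50}$. On
the right edge of $\mathcal S$, Lemma \ref{orth} shows that
\[
\av{L(\hf+s,\chi)M(\chi)\overline\chi(p)}-\frac{p^{-s}-f(x)}{\sqrt p}
\quad\text{and}\quad
\av{L(\hf+s,\chi)M(\chi)\chi(p)}
\]
are both $\lesssim py^{1/2}/q$. Multiply each by $q^s\gamma(s)$. The trivial
bound of \S4 still holds on the left edge, as $p^{-s-1/2}\lesssim1$ there. So
both products are $\lesssim py^{1/2}q^{-1/4}\le q^{-3/100}$ throughout
$\mathcal S$, and hence are $o(p^{-1/2})$ for small $\delta$. Using \eqref{F}
and Cauchy's formula as in \S4, we obtain, uniformly in $p$,
\[
\sqrt p\,\av{Y\overline\chi(p)}=(1-x)^{25}-f(x)+o(1),
\qquad\sqrt p\,\av{Y\chi(p)}=o(1).
\]

Let $G(\chi)=\sum_p\chi(p)/\sqrt p$, summed over these primes. At most $100$
primes in this range divide $q$. Thus Mertens' formula
$\sum_{p\le t}1/p=\log\log t+\mathrm{const}+o(1)$ gives
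\[
2i\av{(\Im Y)\overline G}=\av{Y\overline G}-\overline{\av{YG}}\to I,
\]
and, together with Lemma \ref{orth}, $\av{|G|^2}\to\log2$. By Cauchy's
inequality, $\av{(\Im Y)^2}\ge I^2/(4\log2)+o(1)>3\cdot10^{-7}$ for large $q$.
Consequently $\av{(\Re Y)^2}<1.0001$ for large $q$, while $\av{\Re Y}\to1$. It
follows that $P_{25}^*\ge1/1.0001>.9999$, and Theorem \ref{main} is proved. \qed

\end{document}
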